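\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\len}{length}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal instantons on $V_4$ via the Euler sequence]{The compactified moduli space of minimal instantons on the Fano 3-fold $V_4$ via the Euler sequence}
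\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_4$ be a smooth intersection of two quadrics in $\pP^5$. A theorem of Qin identifies the moduli space of semistable rank $2$ sheaves on $V_4$ with $c_1=0$, $c_2=2$, $c_3=0$ with the moduli space of semistable bundles of rank $2$ and degree $0$ on a curve of genus $2$. We give a short proof. The instantonic vanishing is deduced from the Euler sequence, for all these sheaves at once. The isomorphism then follows without classifying the sheaves and without any local study of the moduli space.
\end{abstract}

\maketitle

\section{Introduction}

Mathematical instantons are rank $2$ bundles on $\pP^3$ which grew out of the construction of Yang--Mills instantons in \cite{ADHM}. Their analogues on other Fano threefolds were developed by Faenzi \cite{Fa} and Kuznetsov \cite{Ku}. In index $2$ the definition reads as follows.

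\begin{defn}\cite{Ku}
On a Fano threefold of index $2$, a stable rank $2$ bundle $E$ with $c_1(E)=0$ is an \emph{instanton bundle} if $H^1(E(-1))=0$. It is \emph{minimal} if $c_2(E)=2$, which is the least possible value.
\end{defn}

Let $V_4\subset\pP^5$ be a smooth intersection of two quadrics. Minimal instantons on $V_4$ are, up to a twist, the stable Ulrich bundles of rank $2$, and their moduli were studied from these two points of view in \cite{Ku} and \cite{CKL}. We say that a sheaf on $V_4$ has \emph{class $v$} if it has rank $2$ and Chern classes $c_1=0$, $c_2=2$, $c_3=0$. The moduli space $M_{V_4}$ of semistable sheaves of class $v$ compactifies the space of minimal instantons, and it was determined by Qin \cite{Q1}. The four theorems below are his. What this paper contributes is their proofs.

The first says that the instantonic condition follows from semistability.

\begin{thm}\label{A}
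Every semistable sheaf $E$ of class $v$ satisfies $H^*(E)=H^*(E(-1))=0$. If $E$ is locally free, then $H^1(E(n))=0$ for all $n\in\Z$.
\end{thm}

The second describes the boundary of the compactification.

\begin{thm}\label{B}
A strictly semistable sheaf of class $v$ is an extension of two ideal sheaves of lines. A stable sheaf of class $v$ which is not locally free is the kernel of the evaluation map $H^0(\theta(1))\otimes\cO_{V_4}\to\theta(1)$, where $\theta$ is the theta-characteristic of a smooth conic in $V_4$.
\end{thm}

The pencil of quadrics through $V_4$ determines a smooth curve $C$ of genus $2$ and a fully faithful functor $\Phi\colon\Db(C)\to\Db(V_4)$, with left adjoint $\Phi^*$ (see Section \ref{derived}). The third theorem transports our sheaves to $C$.

\begin{thm}\label{C}
If $E$ is a semistable sheaf of class $v$, then $\Phi^*(E)[-1]$ is a semistable vector bundle of rank $2$ and degree $0$ on $C$. This bundle is stable if and only if $E$ is stable.
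\end{thm}

Let $M_C$ be the moduli space of such bundles. The main theorem is the following.

\begin{thm}\label{D}
The assignment $[E]\mapsto[\Phi^*(E)[-1]]$ defines an isomorphism of schemes $\psi\colon M_{V_4}\to M_C$. In particular $M_{V_4}$ is a $\pP^3$-bundle over the Jacobian of $C$, and hence a smooth projective variety of dimension $5$.
\end{thm}

The proof in \cite{Q1}, modelled in part on Druel's work on cubic threefolds \cite{D}, has four stages. The vanishing is proved for bundles by excluding a curve of degree $18$ and genus $19$, using Castelnuovo theory and the classification of surfaces of degree $5$ and $6$ in $\pP^6$. The sheaves which are not locally free are classified. The transform $\Phi^*(E)$ is computed case by case, with Kuznetsov's description of instanton bundles \cite[Theorem 5.10]{Ku} as an input. Finally $M_{V_4}$ is shown to be smooth by means of Luna's slice theorem.

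Our proof of Theorem \ref{D} needs none of this. Its main point is that a nonzero class in $H^1(E(-1))$ gives a nonzero map $\Omega_{\pP^5}(1)|_{V_4}\to E$. Such a map can have neither rank $1$ nor rank $2$, and the reason is the same in both cases: a nonzero section of $T_{\pP^5}(-1)$ vanishes at just one reduced point. Local freeness of $E$ plays no role. Theorem \ref{C} then follows from the splitting of complexes on a curve, and Theorem \ref{D} from an isomorphism of moduli functors. Theorem \ref{B} becomes a consequence of the vanishing. We prove it for completeness, but Theorem \ref{D} does not depend on it.

We now indicate related work and the ideas we have borrowed. Qin \cite{Q3} and Liu and Zhang \cite{LZ} used wall-crossing to identify moduli of minimal instanton sheaves with Bridgeland moduli spaces. Both papers refer to \cite{Q1} for the fact that the instantonic condition is automatic on $V_4$. A comparison of families, as in our last section, also occurs in \cite{Q3}. On the threefold $V_5$ the corresponding vanishing was conjectured in \cite[Conjecture 3.7]{Q2}, and it follows from a resolution obtained by Vassiliev \cite{V} using tilt stability.

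Closest to our method is the work of Feyzbakhsh, Liu and Zhang \cite{FLZ}, who use the kernel of the evaluation map of $\cO(1)$, together with wall-crossing, to study the analogous sheaves on quartic double solids. Sections of $T_{\pP^n}(-1)$ are also a classical tool for Barth's restriction theorem \cite{Ba} and its variants, where they arise from the incidence correspondence; see \cite[Section 2]{CF}. The use of a hyperplane section to prove $H^2(E)=0$ goes back to \cite{D} and \cite{Q1} in the case of bundles.

Section 2 lists the results we quote. Section 3 contains the proofs of Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in Section 4 and Theorem \ref{D} in Section 5.

\subsection*{Notation and conventions}
\begin{itemize}
\item Schemes are of finite type over $\C$, points are closed, and sheaves are coherent.
\item We write $X=V_4$. The classes of a hyperplane section, a line and a point are $h$, $l$ and $p$. Thus $E$ has class $v$ if and only if $\ch(E)=2-2l$.
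\item (Semi)stable means Gieseker (semi)stable with respect to $\cO(1)$, and $\mu$-semistable means slope semistable. Such sheaves are torsion free.
\item $E_S$ is the restriction of $E$ to $S$, and $H^*(E)=0$ means that all cohomology groups of $E$ vanish.
\end{itemize}

\section{Preliminaries}

\subsection{The Fano 3-fold $V_4$}
We have $\mathrm{Pic}(X)=\Z\,\cO_X(1)$ and $\omega_X=\cO_X(-2)$. A smooth hyperplane section $S$ has $\omega_S=\cO_S(-1)$ and $\chi(\cO_S)=1$. By Kodaira vanishing, $H^*(\cO_X(-1))=0$ and $H^1(\cO_S(-1))=0$. Put
\[
P(n)=\tfrac23\,n(n+1)(n+2).
\]
For a line $l\subset X$ and a sheaf $E$ of class $v$, Riemann--Roch gives
\begin{equation}\label{hilb}
\chi(\cO_X(n))=P(n)+n+1,\qquad \chi(I_l(n))=P(n),\qquad \chi(E(n))=2P(n).
\end{equation}
So a torsion free sheaf $E$ of class $v$ is semistable if and only if $\chi(A(n))\leq P(n)$ for $n\gg0$ for each rank $1$ subsheaf $A\subset E$. It is stable if and only if these inequalities are strict. In particular, an extension of two ideal sheaves of lines is strictly semistable of class $v$.

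\subsection{Restriction and regularity}
We use the following case of Maruyama's restriction theorem.

\begin{thm}\cite[Theorem 3.1]{M}\label{maruyama}
Let $E$ be a torsion free $\mu$-semistable sheaf of rank $2$ on a smooth threefold in $\pP^N$. Then its restriction to a general hyperplane section is torsion free and $\mu$-semistable.
\end{thm}

A sheaf $G$ is \emph{$1$-regular} if $H^i(G(1-i))=0$ for all $i\geq1$. By the Castelnuovo--Mumford lemma \cite[Lemma 1.7.2]{HL}, one then has $H^i(G(n))=0$ for all $i\geq1$ and $n\geq1-i$.

\subsection{Derived categories}\label{derived}
Let $\cB_X\subset\Db(X)$ be the full subcategory of objects $E$ with $H^*(E)=H^*(E(-1))=0$. Let $C$ be the double cover of the pencil of quadrics through $X$, branched at its six singular members.

\begin{thm}[{\cite[Theorem 2.7]{BO}, \cite[Lemmas 5.2 and 5.5]{Ku}}]\label{BO}
There is a rank $2$ vector bundle $\cS$ on $C\times X$ such that the functor $\Phi(F)=Rp_{X*}(p_C^*F\otimes\cS)$ has the following properties.
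\begin{enumerate}
\item $\Phi$ is an equivalence from $\Db(C)$ to $\cB_X$.
\item If $F$ has rank $r$ and degree $d$, then $\ch(\Phi(F))=(2d-r)-dh+rl+\frac d3p$.
\item The objects $\Phi(L)[1]$ with $L\in\mathrm{Pic}^0(C)$ are exactly the ideal sheaves of the lines in $X$.
\end{enumerate}
\end{thm}

The left adjoint $\Phi^*$ is the Fourier--Mukai functor with kernel $\cS^*\otimes p_X^*\cO_X(-2)[3]$. On $\cB_X$ it is inverse to $\Phi$. If $F$ is a sheaf, then $\Phi(F)$ has cohomology only in degrees $0$ and $1$, since $C$ is a curve. We write
\[
\Phi^0(F)=p_{X*}(p_C^*F\otimes\cS)
\]
for its cohomology sheaf in degree $0$. The functor $\Phi^0$ is left exact.

\subsection{Moduli spaces}\label{moduli}
The schemes $M_{V_4}$ and $M_C$ are projective, they corepresent the functors of flat families of semistable sheaves with the given invariants, and their points are the $S$-equivalence classes \cite[Theorem 4.3.4]{HL}. Semistability is open in flat families \cite[Proposition 2.3.1]{HL}. All semistable bundles of rank $2$ and degree $0$ on $C$ occur in one family over an irreducible variety, an open subset of a Quot scheme \cite[Chapter 5]{N}. Finally, $M_C$ is a $\pP^3$-bundle over the Jacobian of $C$ by Narasimhan and Ramanan \cite[Section 7]{NR}.

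\section{Cohomology and classification of semistable sheaves of class $v$ on $V_4$}

\subsection{The instantonic vanishing}
Let $K=\Omega_{\pP^5}(1)|_X$. Its dual fits in the Euler sequence
\begin{equation}\label{euler}
0\to\cO_X(-1)\to\C^6\otimes\cO_X\to K^*\to0 .
\end{equation}

\begin{lem}\label{point}
Let $Y$ be either $X$ or a smooth hyperplane section of $X$. Then the cokernel of any nonzero map $K_Y\to\cO_Y$ has length at most $1$.
\end{lem}

\begin{proof}
The map is a section of $K^*_Y$, and its cokernel is the structure sheaf of the zero scheme of this section. Since $H^1(\cO_Y(-1))=0$, the section comes from a nonzero vector $u\in\C^6$. The section of $T_{\pP^5}(-1)$ defined by $u$ has the reduced point $[u]$ as its zero scheme.
\end{proof}

The next lemma is a version for torsion free sheaves of part of \cite[Lemma 2.2]{D}.

\begin{lem}\label{surface}
Let $S$ be a smooth hyperplane section of $X$, and let $G$ be a $\mu$-semistable sheaf of rank $2$ on $S$ with $\det G\simeq\cO_S$ and $\chi(G)=0$.
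\begin{enumerate}
\item $H^1(G(n))=0$ for all $n\geq1$.
\item If $H^0(G)\neq0$, then $G$ surjects onto the ideal sheaf of a subscheme of length $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume first that $\Hom(G,\cO_S)=0$. As $G^*$ is a rank $2$ bundle with trivial determinant, we have $G\subset G^{**}\simeq G^*$. So $H^0(G)=0$, and there is nothing to prove in (2). Serre duality gives $H^2(G(-1))=H^2(G)=0$, and then $H^1(G)=0$ because $\chi(G)=0$. Thus $G$ is $1$-regular, and (1) follows.

Now assume that there is a nonzero map $G\to\cO_S$. By $\mu$-semistability it does not vanish along a curve. Its kernel and image therefore form an exact sequence
\[
0\to I_W\to G\to I_Z\to0
\]
with $W$ and $Z$ finite, and $\chi(G)=0$ gives $\len W+\len Z=2$. For $n\geq1$ the line bundle $\cO_S(n)$ is very ample and has no $H^1$. Hence $H^1(I_W(n))=H^1(I_Z(n))=0$, which proves (1). If $W$ is empty, (2) is clear. Otherwise $H^0(I_W)=0$, so a nonzero section of $G$ maps to a nonzero section of $I_Z$. Then $Z$ is empty, the sequence splits, and $I_W$ is the required quotient.
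\end{proof}

\begin{thm}\label{vanishing}
Let $E$ be a semistable sheaf of class $v$. Then $H^*(E)=H^*(E(-1))=0$, that is, $E\in\cB_X$.
\end{thm}

\begin{proof}
Let $n\in\{0,-1\}$. Semistability and \eqref{hilb} give $H^0(E(n))=0$ and $H^3(E(n))=\Hom(E,\cO_X(-n-2))^*=0$. Since $\chi(E(n))=0$, we get $h^1(E(n))=h^2(E(n))$. It is therefore enough to prove that $H^2(E)=0$ and $H^1(E(-1))=0$.

For a general hyperplane section $S$, consider the sequences
\begin{equation}\label{restr}
0\to E(n-1)\to E(n)\to E_S(n)\to0 .
\end{equation}
We have $\chi(E_S)=0$, so by Theorem \ref{maruyama} we may apply Lemma \ref{surface} to $E_S$. Part (1) shows that $H^2(E(n-1))\to H^2(E(n))$ is injective for all $n\geq1$. By Serre vanishing $H^2(E)=0$, and so $H^*(E)=0$.

The sequence \eqref{euler} tensored with $E$, and the sequence \eqref{restr} for $n=0$, now give
\begin{equation}\label{key}
\Hom(K,E)\simeq H^1(E(-1))\simeq H^0(E_S).
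\end{equation}
Suppose that these spaces are nonzero. Choose a nonzero map $\varphi\colon K\to E$, and let $A$ be its image.

If $A$ has rank $1$, then $A^{**}\simeq\cO_X(a)$ with $a\leq0$ by semistability, so $A$ embeds in $\cO_X$. By Lemma \ref{point}, applied to $K\to A\hookrightarrow\cO_X$, the quotient $\cO_X/A$ has length at most $1$. Hence $\chi(A(n))\geq P(n)+n$, and $A$ destabilizes $E$.

If $A$ has rank $2$, then $\varphi$ is surjective on a dense open subset of $X$. Take a general $S$ meeting this subset. By \eqref{key} and Lemma \ref{surface}(2), there is a surjection $E_S\to I_Z$ with $Z\subset S$ of length $2$. The composition
\[
K_S\to E_S\to I_Z\hookrightarrow\cO_S
\]
is surjective at the generic point of $S$, and its cokernel surjects onto $\cO_Z$. This contradicts Lemma \ref{point}.

Both cases are impossible, so $H^1(E(-1))=0$.
\end{proof}

Together with the following corollary, this proves Theorem \ref{A}.

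\begin{cor}
If $E$ is a semistable vector bundle of class $v$, then $H^1(E(n))=0$ for all $n\in\Z$.
\end{cor}

\begin{proof}
Since $E\simeq E^*$, Serre duality reads $H^i(E(n))\simeq H^{3-i}(E(-n-2))^*$. In particular $H^3(E(-2))=0$, so $E$ is $1$-regular by Theorem \ref{vanishing}. Thus $H^1(E(n))=0$ for $n\geq0$ and $H^2(E(n))=0$ for $n\geq-1$. The second statement is dual to $H^1(E(n))=0$ for $n\leq-1$.
\end{proof}

\begin{rem}
The degree of $X$ has played no role so far. With $P(n)=\frac d6n(n+1)(n+2)$ and $\pP^{d+1}$ in place of $\pP^5$, the proofs above apply to any Fano threefold of Picard rank $1$, index $2$ and degree $d$ on which $\cO(1)$ is very ample, that is, for $d=3,4,5$. They therefore also give Druel's vanishing on cubic threefolds and the statement of \cite[Conjecture 3.7]{Q2}.
\end{rem}

\subsection{Classification}
This subsection is not needed for Theorem \ref{D}. We use the fact that a one-dimensional subscheme $Z\subset X$ satisfies
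\begin{equation}\label{line}
\chi(\cO_Z(n))\geq n+1\quad\text{for }n\gg0,
\end{equation}
with equality only if $Z$ is a line. This is clear if $\deg Z\geq2$. If $\deg Z=1$, then $\cO_Z$ surjects onto the structure sheaf of a line with kernel of finite length.

\begin{lem}\label{strict}
A strictly semistable sheaf of class $v$ is an extension of two ideal sheaves of lines.
\end{lem}

\begin{proof}
Its two Jordan--H\"older factors are torsion free of rank $1$ with Hilbert polynomial $P$. They are thus ideal sheaves of subschemes with Hilbert polynomial $n+1$, and these are lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{strict} it remains to treat a stable sheaf $E$ of class $v$.

Suppose that $\Hom(E,\cO_X)=0$, so that $H^3(E(-2))=0$. We also have $H^0(E(-2))=0$. For general $S$, Theorems \ref{vanishing} and \ref{maruyama} give $H^1(E(-2))\simeq H^0(E_S(-1))=0$. As $P(-2)=0$, we conclude that $H^*(E(n))=0$ for $n=0,-1,-2$. By \cite[Proposition 2.1]{ES}, this implies that $E(1)$ is an Ulrich sheaf: its direct image under a finite linear projection $X\to\pP^3$ is a trivial bundle. So $E$ is Cohen--Macaulay, hence locally free.

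Suppose now that there is a nonzero map $E\to\cO_X$. As in Lemma \ref{surface}, it yields a sequence $0\to I_W\to E\to I_Z\to0$ with $W$ and $Z$ of codimension at least $2$. Stability gives $\chi(\cO_Z(n))<n+1$ for $n\gg0$, so $Z$ is finite by \eqref{line}. Then $\Ext^1(I_Z,\cO_X)=H^2(I_Z(-2))^*=0$, and the inclusion $I_W\to\cO_X$ extends to $E$. The two maps from $E$ to $\cO_X$ give an exact sequence
\[
0\to E\to\cO_X^{\oplus2}\to T\to0,\qquad \chi(T(n))=2n+2 .
\]
By Theorem \ref{vanishing}, $H^0(\cO_X^{\oplus2})\simeq H^0(T)$ and $H^*(T(-1))=0$. In particular $T$ is pure of dimension $1$. Moreover $\Hom(T,\cO_l)=0$ for every line $l$. Indeed, a nonzero map $T\to\cO_l$ would lift to a surjection $\cO_X^{\oplus2}\to\cO_X$ and so induce a nonzero map $E\to I_l$, whose kernel would violate stability.

Assume that the support of $T$ contains a line $l$. Then $T|_l$ is globally generated of positive rank, so there is a surjection $T\to\cO_l(b)$ with $b\geq0$. By the above, $b\geq1$. The kernel is pure with Hilbert polynomial $n+1-b$, so it is $\cO_{l'}(-b)$ for some line $l'$. Multiplication by a linear form vanishing on $l$ maps $T$ to $\cO_{l'}(1-b)$. This sheaf embeds in $\cO_{l'}$, so the map is zero. Hence $T$ is a rank $2$ bundle on $l$, and $H^*(T(-1))=0$ forces $T\simeq\cO_l^{\oplus2}$, a contradiction.

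The support of $T$ is therefore an integral curve of degree $2$, that is, a smooth conic, and $T$ is a line bundle on it. Since $H^*(T(-1))=0$, we have $T\simeq\theta(1)$.
\end{proof}

\section{From sheaves on $V_4$ to rank $2$ bundles on $C$}

The two results of this section make up Theorem \ref{C}.

\begin{thm}\label{transform}
Let $E$ be a semistable sheaf of class $v$ and let $F=\Phi^*(E)[-1]$. Then $E\simeq\Phi(F)[1]$, and $F$ is a semistable vector bundle of rank $2$ and degree $0$.
\end{thm}

\begin{proof}
The isomorphism holds because $E\in\cB_X$ by Theorem \ref{vanishing}. Since $C$ is a smooth curve, $F$ is a direct sum of objects $G[-i]$, where each $G$ is a nonzero vector bundle or a nonzero torsion sheaf \cite[Corollary 3.15]{H}. Each $\Phi(G)[1-i]$ is a nonzero direct summand of $E$. As $E$ is semistable, this summand is a sheaf of positive rank with $c_1=0$. By Theorem \ref{BO}(2) this means that
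\[
\deg G=0,\qquad (-1)^i\rk G>0 .
\]
So $G$ is a vector bundle and $i$ is even. On the other hand $\Phi(G)$ is concentrated in degree $1-i$, which must be $0$ or $1$. Hence $i=0$. Thus $F$ is a vector bundle of degree $0$, and Theorem \ref{BO}(2) gives $\rk F=\rk E=2$.

Let $L\subset F$ be a line subbundle. Then $\Phi^0(L)\subset\Phi^0(F)=0$, so $\Phi(L)[1]$ is a sheaf. Its rank $1-2\deg L$ is therefore nonnegative. Hence $\deg L\leq0$, and $F$ is semistable.
\end{proof}

\begin{prop}\label{stable}
In Theorem \ref{transform}, $F$ is strictly semistable if and only if $E$ is.
\end{prop}

\begin{proof}
The bundle $F$ is strictly semistable exactly when it is an extension of two line bundles of degree $0$. By Theorem \ref{BO}(1) and (3), this happens exactly when $E$ is an extension of two ideal sheaves of lines. Now apply Lemma \ref{strict}.
\end{proof}

\section{The moduli space of instanton sheaves}

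We first recall how Fourier--Mukai functors act on families. Let $B$ be a scheme. Since $C$ and $X$ are smooth, $B$-flat sheaves on $B\times C$ and $B\times X$ are perfect complexes. The kernels of $\Phi$ and $\Phi^*$, pulled back to $B\times C\times X$, define functors $\Phi_B$ and $\Phi_B^*$ between perfect complexes on $B\times C$ and on $B\times X$. By relative duality $\Phi_B^*$ is left adjoint to $\Phi_B$. The two functors and the adjunction maps commute with base change in $B$. We use two standard facts, in which restriction means derived restriction.
\begin{enumerate}
\item[(a)] A perfect complex whose restriction to the fibre over each point of $B$ is a sheaf is itself a $B$-flat sheaf \cite[Lemma 3.31]{H}.
\item[(b)] A map of perfect complexes which restricts to an isomorphism on each such fibre is an isomorphism. This is Nakayama's lemma applied to the cone.
\end{enumerate}

Let $\cE$ be a flat family over $B$ of semistable sheaves of class $v$. By Theorem \ref{transform} and (a), $\Phi_B^*(\cE)[-1]$ is a flat family of semistable bundles of rank $2$ and degree $0$. We obtain a natural transformation of moduli functors, and hence a morphism
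\[
\psi\colon M_{V_4}\to M_C,\qquad [E]\mapsto[\Phi^*(E)[-1]].
\]
To invert it we need the converse of Theorem \ref{transform}.

\begin{prop}\label{converse}
Let $F$ be a semistable bundle of rank $2$ and degree $0$ on $C$. Then $\Phi(F)[1]$ is a semistable sheaf of class $v$.
\end{prop}

\begin{proof}
The Chern character is given by Theorem \ref{BO}(2). If $F$ is strictly semistable, then by Theorem \ref{BO}(3) $\Phi(F)[1]$ is an extension of two ideal sheaves of lines, so it is a semistable sheaf.

Let $\cF$ be a family over an irreducible variety $R$ whose members are all the semistable bundles of rank $2$ and degree $0$ (Section \ref{moduli}). For $t\in R$, the object $\Phi(\cF_t)[1]$ is a sheaf if and only if $\Phi^0(\cF_t)=0$. The sheaf $\Phi^0(\cF_t)$ is torsion free of rank $\min_{y\in X}h^0(\cF_t\otimes\cS|_{C\times\{y\}})$. By semicontinuity its vanishing is an open condition on $t$. Over this open set the sheaves $\Phi(\cF_t)[1]$ form a flat family, by (a). It follows that
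\[
U=\{t\in R:\ \Phi(\cF_t)[1]\text{ is a semistable sheaf}\}
\]
is open in $R$. It is nonempty by the first paragraph, hence dense.

For $t\in U$ the point $[\cF_t]$ lies in the image of $\psi$, because $\Phi^*\Phi\simeq\mathrm{id}$. This image is closed since $M_{V_4}$ is projective, so it contains $[\cF_t]$ for every $t\in R$. Thus a stable $F$ is $S$-equivalent, and therefore isomorphic, to $\Phi^*(E)[-1]$ for some semistable sheaf $E$ of class $v$. By Theorem \ref{transform}, $\Phi(F)[1]\simeq E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Proposition \ref{converse} and (a), the assignment $\cF\mapsto\Phi_B(\cF)[1]$ takes flat families of semistable bundles of rank $2$ and degree $0$ on $C$ to flat families of semistable sheaves of class $v$. For families $\cF$ and $\cE$ of these two kinds, consider the adjunction maps
\[
\Phi_B^*\Phi_B(\cF)\to\cF,\qquad \cE\to\Phi_B\Phi_B^*(\cE).
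\]
The first is an isomorphism on each fibre because $\Phi$ is fully faithful. So is the second, because each $\cE_b$ lies in $\cB_X$ by Theorem \ref{vanishing}. By (b) both maps are isomorphisms.

Hence $\cE\mapsto\Phi_B^*(\cE)[-1]$ is an isomorphism of moduli functors, and the induced morphism $\psi$ between the schemes corepresenting them is an isomorphism. The remaining assertions follow from the description of $M_C$ recalled in Section \ref{moduli}.
\end{proof}

\end{document}
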